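\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathsf s}
\newcommand{\co}{\mathsf c}
\newcommand{\hk}{\mathfrak h}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\app}{\mathrm{app}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
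\DeclareMathOperator{\sgn}{sgn}

\title[Near-critical reflection for all times]{Near-critical reflection of internal wave beams:\\ validity for all times and subharmonic instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a beam of internal gravity waves hitting a slope at a near-critical angle, in the two-dimensional Boussinesq system with viscosity of order $\eps$ and nonlinearity of strength $\delta$. For a beam of unit width and $\delta\approx\eps^{1/2}$, Bianchini and Paul approximated the Leray solution up to times of order $\log(1/\eps)$, whereas the reflection takes a time $\eps^{-1/3}$. We prove that for $\delta\le c\,\eps^{1/2}$ the boundary layer approximation holds for all times. With its nonlinear correctors, it has error $O(\eps^{2/3})$ during the whole reflection. We also treat narrower beams, and we reach polynomially long times for all $\delta\lesssim\eps^{1/3}$.

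The proof uses the analyticity of the beam along the slope. It cannot be replaced by an $L^2$ stability argument: we show that for $\eps^{11/18-}\le\delta\lesssim\eps^{1/2}$ the boundary layer amplifies suitable perturbations by a negative power of $\eps$ in $L^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\gamma\in(0,\frac\pi2)$, $\s=\sin\gamma$ and $\co=\cos\gamma$. In coordinates attached to a slope of angle $\gamma$, the velocity $(u,w)$ and the buoyancy $b$ of a stratified fluid obey
\begin{equation}\label{sys}
\begin{aligned}
\de_tu-\s b+\de_xp-\eps\nu_0\Delta u&=-\delta(u\de_x+w\de_y)u,\\
\de_tw-\co b+\de_yp-\eps\nu_0\Delta w&=-\delta(u\de_x+w\de_y)w,\\
\de_tb+\s u+\co w-\eps\kappa_0\Delta b&=-\delta(u\de_x+w\de_y)b,\qquad \de_xu+\de_yw=0,
\end{aligned}
\end{equation}
in $\R^2_+=\{y>0\}$, together with
\begin{equation}\label{bc}
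u=w=\de_yb=0\quad\text{on } y=0.
\end{equation}
We write $W=(u,w,b)$. A wave whose group velocity makes an angle $\theta$ with the horizontal has frequency $\sin\theta$. When $\theta$ is close to $\gamma$, the reflected wave collapses into a thin and intense boundary layer. We want to know for how long the weakly nonlinear description of this layer, due to Dauxois and Young \cite{DY}, remains correct.

\subsection*{The scales of the problem}
As in \cite{BP}, the incident beam has energy of order one, width $\sigma\le1$ and angular aperture $\eps^{1/3}$. Four numbers govern its reflection:
\begin{equation}\label{par}
\alpha=\eps^{1/3},\qquad h=\Big(\frac{\eps}{\sigma^2}\Big)^{1/3},\qquad
\tau=\frac{\delta}{\eps^{1/6}\sigma^{4/3}},\qquad a=\frac\tau h=\frac{\delta}{\eps^{1/2}\sigma^{2/3}}.
\end{equation}
The reflection lasts a time $1/\alpha$. In units of $\sigma$, the layer has thickness $h$ and its particles oscillate along the slope with amplitude $\tau$. The shear in the layer is $a$.

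\subsection*{Comparison with the existing literature}
The first rigorous result is due to Bianchini, Dalibard and Saint-Raymond \cite{BDSR}, for wave packets and logarithmic times; see \cite{BO} for the linear theory with viscosity and diffusivity of different orders. The closest work to ours is that of Bianchini and Paul \cite[Theorem 2.8]{BP}. For $a=O(1)$ and $\sigma>\eps^\mu$, $\mu<\frac18$, they construct an approximate solution with remainder $O(\delta\eps^{1/6}\sigma^{-2})$ and obtain
\begin{equation}\label{BPest}
\|W(t)-W^\app(t)\|_{L^2}^2\le C\delta\eps^{5/6}\sigma^{-10/3}e^{at}
\end{equation}
for the Leray solution with the same initial value. This is informative for $t\lesssim a^{-1}\log(1/\eps)$. It covers the whole reflection only if $\delta\lesssim\eps^{5/6}\sigma^{2/3}\log(1/\eps)$. They also give a higher-order expansion, for which they prove consistency only. We know of no later extension of the time of validity.

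Theorem \ref{main} removes the exponential from \eqref{BPest}. It covers all times if $\delta\le c_0\eps^{1/2}\sigma^{4/3}$. In the rest of the range of \cite{BP} it replaces the time $a^{-1}\log(1/\eps)$ by $a^{-1}(\sigma^2/\eps)^{1/3}$. It also allows $\delta\lesssim\eps^{1/3}\sigma$ and $\mu<\frac3{10}$.

The reason is that the shear acts only on the normal velocity of the error. By incompressibility and Hardy's inequality, a mode of tangential wavenumber $k/\sigma$ therefore grows at a rate $O(\tau k)$, and the beam lives at $k=O(1)$. We exploit this through an energy with a shrinking radius of analyticity in $x$. This device is classical \cite{FT,Ch}. For its use in thin layers see \cite{SC,PZZ}, and \cite{KL} for a different boundary layer of internal waves. We also need a more accurate approximate solution, which we build using the cancellation of resonant cubic terms found in \cite{DY} and revisited in \cite[Section 5]{BP}.

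Theorem \ref{inst} shows that the growth $e^{cat}$ does occur for general perturbations. The mechanism is parametric subharmonic instability. It was observed numerically in beam reflection in \cite{CS}, and its competition with the escape of waves from a region of finite width is discussed in \cite{Bo,KA}. For plane waves in the absence of a boundary it was recently proved in \cite{BMP,BFM}. Our proof uses the short-wave method of \cite{FV,LH}.

\subsection*{Notation and conventions}
We write $\|\cdot\|$ for the norm of $L^2(\R^2_+)$, $\jb t=1+|t|$, and $\mathcal F$ for the Fourier transform in $x$. Constants, including those in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on the fixed quantities in Assumption \ref{ass} and Definition \ref{beam}. The parameter $\eps$ is always sufficiently small. Let $\mathbb V$ be the space of divergence-free $H^1$ fields with $u=w=0$ on $y=0$. Every datum in the $L^2$ closure of $\mathbb V$ generates a unique Leray solution $W\in L^\infty(\R_+;L^2)\cap L^2_{\rm loc}(\R_+;\mathbb V)$, and $\|W(t)\|$ is nonincreasing \cite[Proposition 1.1]{BDSR}. As usual in two dimensions, $\de_tW\in L^2_{\rm loc}(\R_+;\mathbb V')$, which justifies the energy identities below.

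\section{Main results}

\begin{assumption}\label{ass}
The numbers $\gamma$, $\nu_0,\kappa_0>0$, $K\ge1$ and $0<\mu<\frac3{10}$ are fixed, and
\[
\eps^\mu\le\sigma\le1,\qquad 0<\delta\le K\eps^{1/3}\sigma .
\]
We set $\varsigma=(3-10\mu)/60\in(0,\frac1{20})$.
\end{assumption}

\begin{definition}[Incident beam]\label{beam}
Let $g=g_{\eps,\sigma}(\zeta,k)$ be measurable, supported in $\{|\zeta|\le K,\ \sigma/K\le k\le K\}$, and smooth in $\zeta$, with $|\de_\zeta^ng|\le C_nk$ for fixed constants $C_n$. Define $\omega$, $\theta\approx\gamma$, $m$ and $X$ by
\[
\omega=\sin\theta=\s+\alpha\zeta,\qquad m=k\cot(\theta+\gamma),\qquad X=\big(-\cos(\theta+\gamma),\ \sin(\theta+\gamma),\ -i\big).
\]
The incident beam is the following solution of the linear inviscid equations:
\[
W_{\rm inc}=\frac{\eps^{1/6}}{\sigma}\Re\iint g\,X\,e^{-i\omega t+i(kx+my)/\sigma}\,d\zeta\,dk .
\]
\end{definition}

The beams of \cite[Definition 2.1]{BP} take this form after a change of variables from polar coordinates, if their lower cut-off in the wavenumber is smooth. Remark \ref{sharp} deals with a sharp cut-off.

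\begin{theorem}[Consistency and long-time validity]\label{main}
Under Assumption \ref{ass} there is $c_0\in(0,1)$ with the following properties.

{\rm(i)} There is a divergence-free field $W^\app=W^0+W^1$ satisfying \eqref{bc}. Here $W^0$ is the sum of $W_{\rm inc}$ and its linear boundary layer, and $W^1$ consists of a mean flow and harmonics of order at most four. For $t\ge0$ and every $n$,
\[
\|W^0(t)\|\lesssim_n\jb{\alpha t}^{-n},\qquad \|W^1(t)\|\lesssim\tau ,
\]
and $W^\app$ solves \eqref{sys} up to a remainder with
\[
\|R^\app(t)\|\lesssim h^3\jb{\alpha t}^{-2}+\tau h^3+\tau^2h\lesssim\eps\sigma^{-2}+\delta^2\sigma^{-10/3}.
\]

{\rm(ii)} Set
\[
T_*=\begin{cases}\eps^{-1/3-\varsigma}&\text{if }\delta\le c_0\eps^{1/2}\sigma^{4/3}\quad\text{\rm(case A)},\\
c_0\,\tau^{-1}\min(1,a^{-1/3})&\text{otherwise}\quad\text{\rm(case B)}.\end{cases}
\]
Let $W$ be a Leray solution with
\[
\eta:=\big\|e^{2\sigma|D_x|}\big(W(0)-W^\app(0)\big)\big\|\le\eps^{1/5}(1+a)^{-2/3}.
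\]
Then, for $0\le t\le T_*$,
\begin{equation}\label{est}
\|W(t)-W^\app(t)\|\lesssim\eta+\cE(t),\qquad \cE(t):=h^3\min(t,\alpha^{-1})+\tau^2h\,t .
\end{equation}

{\rm(iii)} In case A, moreover,
\[
\sup_{t\ge0}\|W(t)-W^0(t)\|\lesssim\eta+\tau+\eps^{2/3}\sigma^{-2}.
\]
\end{theorem}

\begin{remark}
For $a\approx1$, \eqref{BPest} bounds the error by $Ch^2e^{at/2}$. With $\eta=0$, \eqref{est} gives $Ch^2$ up to times of order $1/h$. This is smaller by a factor $h$ than the order $\tau$ of the second harmonic. At the endpoint $\tau^2\approx h$, where the cubic terms have the size of the viscous damping of the layer as in \cite{DY}, we have $T_*\approx h^{-1/3}$. There $a^{-1}\log(1/\eps)$ is less than one period of the wave.

In case A and in the range of \cite{BP}, the uncorrected datum $W(0)=W^0(0)$ is allowed, since then $\eta\lesssim\tau\lesssim\eps^{1/4}$. In case A, (i) and (iii) show that all but $o(1)$ of the energy is dissipated on the time-scale $\eps^{-1/3}$.
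\end{remark}

\begin{theorem}[Instability in $L^2$]\label{inst}
Let $0<\vartheta\le\frac13$. In addition to Assumption \ref{ass}, suppose that $h^{1/3-\vartheta}\le a\le K$, and that the beam has reached the slope at $t=0$, in the sense that
\begin{equation}\label{nondeg}
\sup_x\Big|\iint g\,e^{ikx}\,d\zeta\,dk\Big|\ge 1/K .
\end{equation}
Let $W$ be the Leray solution with $W(0)=W^\app(0)$. There are $c=c(\vartheta)>0$ and a Leray solution $\widetilde W$ with $\widetilde W(0)-W(0)\in C_c^\infty(\R^2_+)$ and $0<\|\widetilde W(0)-W(0)\|\le\eps^{1/4}$, such that
\[
\|\widetilde W(t)-W(t)\|\ge c\,e^{cat}\,\|\widetilde W(0)-W(0)\|\qquad\text{for }0\le t\le c\,a^{-1}\log(1/\eps).
\]
In particular, \eqref{est} is false in this range if $\eta$ is replaced by $\|W(0)-W^\app(0)\|$.
\end{theorem}

For $\sigma=1$ and $\eps^{11/18-\vartheta/3}\le\delta\le c_0\eps^{1/2}$, both theorems apply. The reflection is then unstable in $L^2$, and yet the solution issued from the beam follows it for all times.

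\begin{remark}[What is not proved]
Case A is the range $a\le c_0\sigma^{2/3}$. For larger $a$, which includes part of the range of \cite{BP}, $T_*$ is shorter than the reflection, and we do not know whether the approximation holds to its end. We also do not prove $L^2$ stability for $a\ll h^{1/3}$, so the optimality of the exponent in Theorem \ref{inst} remains open.
\end{remark}

\subsection*{Plan of the paper}
Section \ref{lin} solves the linear problem at critical and non-critical frequencies. Section \ref{nonlin} constructs $W^\app$. Theorem \ref{main} is completed in Section \ref{stab}, and Theorem \ref{inst} is proved in Section \ref{secinst}. The appendix contains the product estimates.

\section{Linear analysis}\label{lin}

We set $U(t,x,y)=\frac\delta\sigma W(t,\sigma x,\sigma y)$. Then \eqref{sys} becomes $\cL U+Q(U,U)=0$, where
\[
\cL U=\de_tU+(-\s b,-\co b,\s u+\co w)+(\nabla p,0)-h^3\operatorname{diag}(\nu_0,\nu_0,\kappa_0)\Delta U,\qquad Q(U,U')=(u\de_x+w\de_y)U'.
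\]
Each field comes with a pressure, which we omit from the notation. We have $\|U\|=N\|W\|$ with $N=\delta\sigma^{-2}=\tau h\alpha^{-1/2}$. With $d=h\sigma^{-1/3}$, Assumption \ref{ass} gives
\begin{equation}\label{rel}
\alpha\le h\le d\le\eps^{1/30},\qquad h\le\eps^{2/15},\qquad dh^{1/2}=h^2\alpha^{-1/2},\qquad h^{5/2}\le\eps^{10\varsigma}\alpha,\qquad\tau\le Kh^{1/2}.
\end{equation}

\subsection{Profiles}
We work with families of functions, depending on the parameters, of the form
\[
f=\sum_{|j|\le C}f^{(j)},\qquad f^{(j)}=\iint\hat f_j(\zeta,k,y)\,e^{-i(j\s+\alpha\zeta)t+ikx}\,d\zeta\,dk,
\]
where $\hat f_j$ is supported in a fixed bounded set of $(\zeta,k)$. We call $f^{(j)}$ the harmonic $j$ of $f$, and put $[f](y)=\sum_j\|\hat f_j(\cdot,\cdot,y)\|_{L^2}$. This quantity controls the $L^1_k$ and $L^2_k$ norms of $\mathcal Ff(t,\cdot,y)$, uniformly in $t$. We define three classes by the following bounds, required for every $n\ge0$ with uniform constants $c>0$:
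\[
\cO:\ [\de_y^nf]\lesssim1,\qquad
\cM:\ [\de_y^nf]\lesssim h^{-n}\jb{y/h}^{-2}e^{-cy/d},\qquad
\cI:\ [\de_y^nf]\lesssim h^{-3n/2}e^{-cy/h^{3/2}}.
\]
They describe the outer region, the main layer and the inner layer. Let $\cB=\cM+\cI$. Let $\cM_r$ be the class of $f\in\cM$ such that $[\de_y^nf](0)\lesssim h^{(r-3n)/2}$ for every $n$. Finally, put
\[
q(u,f)=u\,\de_xf-\Big(\int_0^y\de_xu\Big)\de_yf .
\]

\begin{lemma}\label{calc}
{\rm(a)} We have $\cB\cdot(\cB+\cO)\subset\cB$ and $h^3\de_y^2\cM\subset h\cM$. The operators $\de_t$, $\de_x$, $h^3\de_y^2$ preserve $\cB$. If $f\in\cB$, then $\int_y^\infty f\in d\cB$, $[\int_y^\infty f]\lesssim h$ and $\|f(t)\|\lesssim h^{1/2}$.

{\rm(b)} $q(\cB,\cB)\subset\cB$ and $h\,q(\cO,\cB)\subset d\cB$.

{\rm(c)} $q(\cM_r,\cM_{r'})\subset\cM_{r+r'}$ and $q(\cM_1,\cI)+q(\cI,\cM_1)\subset h^{1/2}\cB$.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{definition}
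A real field $V=V^\flat+hV^\sharp$ is \emph{admissible} if it satisfies \eqref{bc}, both parts are divergence-free, $V^\flat\in\cB^3$, $V^\sharp\in\cO^3$, and $\|V^\sharp(t)\|_{H^2}\lesssim\alpha^{-1/2}$ for $t\ge0$. We write $z^\flat=u^\flat+ib^\flat$.
\end{definition}

For such a field, $w^\flat=\int_y^\infty\de_xu^\flat\in d\cB$ and $[w]\lesssim h$. Hence, with $|f|_*=\sup_y\|\mathcal Ff(t,\cdot,y)\|_{L^1_k}$,
\begin{equation}\label{n}
\mathsf n(V):=|V|_*+h^{-1}|w|_*+|y\de_yV^\flat|_*+|\de_yV^\sharp|_*\lesssim1,\qquad\|V(t)\|\lesssim h\alpha^{-1/2}.
\end{equation}

\subsection{The near-critical regime}
The linear layer is that of \cite{BDSR,BP}. We rebuild it because we need its decay in time and its structure at the wall.

\begin{proposition}\label{crit}
There is an admissible $V_1$, with harmonics $\pm1$, such that $\tau hV_1^\sharp$ is the rescaled incident beam, $\cL V_1^\flat=0$, and
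\begin{equation}\label{struct}
z_1^\flat\in Z+h^{1/2}\cI+h\cM,\qquad\text{where } Z=Z^{(1)}\in\cM_1 .
\end{equation}
For $t\ge0$ and every $n$,
\begin{equation}\label{decay}
\mathsf n(V_1)+\alpha^{1/2}h^{-1}\|V_1\|+\alpha^{1/2}\|V_1^\sharp\|_{H^2}+\alpha^{-1/2}\|Q(V_1^\sharp,V_1^\sharp)\|\lesssim_n\jb{\alpha t}^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the roots.} The mode $X_\lambda e^{-i\omega t+ikx-\lambda y}$, with
\[
X_\lambda=(1,ik/\lambda,B_\lambda),\qquad B_\lambda=\frac{\s+ik\co/\lambda}{i\omega+h^3\kappa_0(\lambda^2-k^2)},
\]
is divergence-free and solves the buoyancy equation. Taking the curl of the momentum equations, we see that it lies in the kernel of $\cL$ when
\begin{equation}\label{char}
\big(i\omega+h^3\nu_0(\lambda^2-k^2)\big)\big(i\omega+h^3\kappa_0(\lambda^2-k^2)\big)(\lambda^2-k^2)+(\s\lambda+ik\co)^2=0 .
\end{equation}
Put $\hk=hk^{2/3}$ and $\omega=\s+\hk\tilde\zeta$. On the support of $g$, the ratio $\alpha/\hk=(\sigma/k)^{2/3}$ is bounded, and so is $\tilde\zeta$. Substitute $\lambda=k\ell/\hk$ in \eqref{char} and divide by $i\s k^2/\hk$. We obtain a polynomial equation in $(\ell,\hk,\tilde\zeta)$, which at $\hk=0$ reads
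\[
\ell\,\big((\nu_0+\kappa_0)\ell^3+2i\tilde\zeta\ell+2\co\big)=0 .
\]
For real $\tilde\zeta$ the cubic factor has no purely imaginary root. It has no double root either, since a double root would satisfy $\frac43i\tilde\zeta\ell+2\co=0$. So, as for $\tilde\zeta=0$, it has two simple roots in $\{\Re\ell>0\}$. The implicit function theorem gives two roots $\lambda_j=k\ell_j/\hk=k^{1/3}\ell_j/h$ of \eqref{char}, $j=1,2$, and $B_{\lambda_j}=-i+O(\hk)$.

The substitution $\lambda=\ell h^{-3/2}$ leads in the same way to $\ell^4(\nu_0\kappa_0\ell^2+i\s(\nu_0+\kappa_0))=0$. It gives a third root $\lambda_3=\ell_3h^{-3/2}$, with $B_{\lambda_3}=i\nu_0/\kappa_0+O(\hk)$. The $\ell_j$ and $B_{\lambda_j}$ are smooth functions of $(\hk^{1/2},\tilde\zeta)$, and $\Re\ell_j\ge c>0$.

\emph{Step 2: the boundary conditions.} Set $V_1^\sharp=\Re\iint gXe^{-i\omega t+ikx+imy}\,d\zeta\,dk$ and
\[
V_1^\flat=\Re\iint g\Big(k^{-2/3}\sum_{j=1,2}A_jX_{\lambda_j}e^{-\lambda_jy}+h^{1/2}k^{-1/3}A_3X_{\lambda_3}e^{-\lambda_3y}\Big)e^{-i\omega t+ikx}\,d\zeta\,dk .
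\]
Then \eqref{bc} holds if
\begin{equation}\label{amp}
A_1+A_2+\hk^{1/2}A_3=-\hk X_u,\qquad
\frac{iA_1}{\ell_1}+\frac{iA_2}{\ell_2}+\frac{i\hk A_3}{\ell_3}=-X_w,\qquad
\sum_{j=1}^3\ell_jB_{\lambda_j}A_j=i\hk^2\frac mkX_b .
\end{equation}
At $\hk=0$ the determinant is $i\ell_3B_{\lambda_3}(\ell_2^{-1}-\ell_1^{-1})\ne0$. Thus the $A_j$ are smooth functions of $(\hk^{1/2},\tilde\zeta)$, and $A_1+A_2=O(h^{1/2})$. Define
\begin{equation}\label{Z}
Z=\iint g\,k^{-2/3}\sum_{j=1,2}A_je^{-\lambda_jy}e^{-i\omega t+ikx}\,d\zeta\,dk .
\end{equation}
We have $|g|k^{-2/3}\lesssim k^{1/3}$ and
\[
\big\|k^{1/3}e^{-ck^{1/3}y/h}\big\|_{L^2(\sigma/K,K)}\lesssim\jb{y/h}^{-5/2}e^{-c'y/d}.
\]
This gives $V_1^\flat\in\cB^3$, $Z\in\cM_1$ and \eqref{struct}.

\emph{Step 3: decay.} Since $\de_\zeta=(\alpha/\hk)\de_{\tilde\zeta}$, the bounds of Step 2 persist after any number of $\zeta$-derivatives of the amplitudes. Integrating $e^{-i\alpha\zeta t}$ by parts gives the factor $\jb{\alpha t}^{-n}$ for $V_1^\flat$. For the incident beam, $-\de_\omega m\approx k$ and $|\de_\omega^jm|\lesssim k$. Non-stationary phase gives, for $t,y\ge0$,
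\[
|\mathcal F\de_y^jV_1^\sharp(t,k,y)|\lesssim|k|\jb{\alpha(t+|k|y)}^{-n}.
\]
This bounds the first three terms of \eqref{decay}. Finally, the wave vectors of $V_1^\sharp$ are parallel to $e=(\sin2\gamma,\cos2\gamma)$ up to $O(\alpha)$, and the velocities are orthogonal to them. So $(u_1^\sharp,w_1^\sharp)\cdot e$ and $e^\perp\cdot\nabla V_1^\sharp$ obey the last bound with an extra factor $\alpha$. Writing $Q$ in the frame $(e,e^\perp)$ bounds the fourth term.
\end{proof}

\subsection{The non-critical regimes}

\begin{proposition}\label{noncrit}
Let $F\in\cB^3$ be real, with $F^{(\pm1)}=0$. There is an admissible field $V=\mathcal SF$, with the same harmonics as $F$, such that
\[
\|\cL V-F\|\lesssim h^4\alpha^{-1/2}.
\]
If $F_u+iF_b\in f+d\cB$ with $f\in\cM_2$, then $z^\flat\in\sum_j\frac{f^{(j)}}{i(1-j)\s}+d\cB$.
\end{proposition}

\begin{proof}
We first find an admissible field with $\cL V-F\in d\cB^3$, up to a term of $L^2$ norm $O(h^4\alpha^{-1/2})$.

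\emph{Step 1: the components $u,b$.} On the harmonic $j$ we have $\de_t=-ij\s+O(\alpha)$. The matrix $M_j=\left(\begin{smallmatrix}-ij\s&-\s\\ \s&-ij\s\end{smallmatrix}\right)$ is skew-Hermitian and invertible, as $j\ne\pm1$. Write the harmonic $j$ of $(F_u,F_b)$ as $F'+F''$ with $F'\in\cM^2$ and $F''\in\cI^2$. We take $(u,b)=M_j^{-1}F'+v$, where in the variable $Y=y/h^{3/2}$
\[
M_jv-\operatorname{diag}(\nu_0,\kappa_0)\de_Y^2v=F'',
\]
and the values of $v_u$ and $\de_Yv_b$ at $Y=0$ are chosen so that $u=\de_yb=0$ there.

This problem has coefficients independent of the parameters. The matrix $M_j+\xi^2\operatorname{diag}(\nu_0,\kappa_0)$ is invertible for all real $\xi$. So the equation has an exponentially decaying Green function on $\R$, and its decaying homogeneous solutions on $\R_+$ form a space of dimension two. One with zero boundary data vanishes, as we see by pairing with $\bar v$ and taking the real part. Hence the problem has a unique solution $v\in\cI^2$. If $F'\in\cM_2^2$ and $F''=0$, the boundary data are $O(h)$, so $v\in h\cI^2$.

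We sum over $j$ and set $w=\int_y^\infty\de_xu$ and $p=-\int_y^\infty(F_w+\co b)$. By Lemma \ref{calc}(a), $\cL(u,w,b)-F\in d\cB^3$. The only boundary condition that fails is $w|_{y=0}=h\de_xG$, where $G=h^{-1}\int_0^\infty u\,dy$ satisfies $[G]\lesssim1$.

\emph{Step 2: the radiated wave.} Let $r=\sqrt{1-\omega^2}$ for $|\omega|\le1$, and $r=-i\sgn(\omega)\sqrt{\omega^2-1}$ otherwise. Put
\[
m^\sharp=\frac{\s\co k+\omega r|k|}{\s^2-\omega^2},\qquad
X^\sharp=\Big(im^\sharp,\ -ik,\ \frac{\s r|k|+\co k\omega}{\s^2-\omega^2}\Big).
\]
Substitution shows that $X^\sharp e^{-i\omega t+ikx+im^\sharp y}$ solves the linear inviscid equations, with pressure amplitude $-ir\sgn k$. For $\omega=j\s+\alpha\zeta$, $j\ne\pm1$, we have $|m^\sharp|+|X^\sharp|\lesssim|k|$ and $\Im m^\sharp\ge0$. Therefore
\[
V^\sharp=\Re\sum_j\iint\hat G_j\,X^\sharp e^{-i\omega t+ikx+im^\sharp y}\,d\zeta\,dk
\]
belongs to $\cO^3$, and $w^\sharp|_{y=0}=-\de_xG$.

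To estimate its $L^2$ norm, fix $t,k,j$ and write $d\zeta=d\omega/\alpha$. Where $\omega=\sin\theta\in(-1,1)$, we have $m^\sharp=k\cot(\gamma-\theta\sgn k)$, so $\de_\omega m^\sharp\ge|k|$, and we apply Plancherel's theorem in $y$. Where $|\omega|>1$, we have $\Im m^\sharp\approx|k|\sqrt{\omega^2-1}$. There we apply the Minkowski and Cauchy--Schwarz inequalities, using that $(\omega^2-1)^{-1/2}$ is locally integrable. In both cases the $L^2_y$ norm is at most $C\alpha^{-1}\|\hat G_j\|_{L^2_\omega}=C\alpha^{-1/2}\|\hat G_j\|_{L^2_\zeta}$. Derivatives only add bounded factors. Thus $\|V^\sharp\|_{H^2}\lesssim\alpha^{-1/2}$ and $\|\cL(hV^\sharp)\|\lesssim h^4\alpha^{-1/2}$.

\emph{Step 3: the remaining traces.} We add $hV^\sharp$ to the field of Step 1. We also add $(\de_y\psi,-\de_x\psi,b')$, where
\[
\psi=-h\,u^\sharp|_{y=0}\;ye^{-y/h},\qquad b'=-h\,\de_yb^\sharp|_{y=0}\;ye^{-y/h}.
\]
This last field and its image under $\cL$ lie in $h\cM^3$. The sum is admissible and has the announced error.

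We now apply the same construction to the error in $d\cB^3$, and iterate. Each round gains a factor $d$, and $d^{40}\le h^4$. This proves the first claim. For the second, note that the operator of Step 1 acts on the harmonic $j$ of $u+ib$ as multiplication by $i(1-j)\s$. All the other contributions to $z^\flat$ lie in $d\cB$.
\end{proof}

\section{The weakly nonlinear system}\label{nonlin}

\begin{proposition}\label{cons}
There are admissible fields $V_2,V_3,V_4$ such that $U^\app=\sum_{n=1}^4\tau^nV_n$ has a remainder $\mathcal R=\cL U^\app+Q(U^\app,U^\app)$ with
\begin{equation}\label{res}
\|\mathcal R(t)\|\lesssim N\big(h^3\jb{\alpha t}^{-2}+\tau h^3+\tau^2h\big),\qquad t\ge0 .
\end{equation}
\end{proposition}

Let $W^0$ and $W^1$ correspond to $\tau V_1$ and $U^\app-\tau V_1$. Then Theorem \ref{main}(i) follows from \eqref{n}, \eqref{decay} and \eqref{res}.

\begin{proof}
Let $V,V'$ be admissible. Since $w=-\int_0^y\de_xu$,
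\[
Q(V,V')=h^2Q(V^\sharp,V'^\sharp)+hQ(V^\flat,V'^\sharp)+q(u^\flat,V'^\flat)+h\,q(u^\sharp,V'^\flat).
\]
By Lemma \ref{calc}, this has the form
\begin{equation}\label{Q}
Q(V,V')=h^2Q(V^\sharp,V'^\sharp)+F,\qquad F\in\cB^3,\quad F_w\in d\cB,\quad F_u+iF_b\in q(u^\flat,z'^\flat)+d\cB .
\end{equation}
Both $h^2Q(V^\sharp,V'^\sharp)$ and the elements of $d\cB$ have $L^2$ norm $O(h^2\alpha^{-1/2})$, by \eqref{rel}. Put
\[
\{f,f'\}=\de_yf\,\de_xf'-\de_xf\,\de_yf',\qquad\Psi=\int_0^yZ,
\]
so that $q(u,f)=\{\int_0^yu,f\}$.

\emph{Step 1: mean flow and second harmonic.} Let $F_2$ be the term $F$ of \eqref{Q} for $Q(V_1,V_1)$. Its harmonics are $0,\pm2$. By \eqref{struct} and Lemma \ref{calc}(c),
\[
(F_2)_u+i(F_2)_b\in\tfrac12\{\Psi,Z\}+\tfrac12\{\bar\Psi,Z\}+d\cB ,
\]
and the two brackets lie in $\cM_2$. Set $V_2=-\mathcal SF_2$. Proposition \ref{noncrit} gives
\[
z_2^\flat\in Z_2+d\cB,\qquad Z_2=\frac1{2i\s}\big(\{\Psi,Z\}-\{\bar\Psi,Z\}\big)\in\cM_2 .
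\]
By \eqref{decay},
\begin{equation}\label{o2}
\|\cL V_1\|\lesssim h^4\alpha^{-1/2}\jb{\alpha t}^{-2},\qquad
\|\cL V_2+Q(V_1,V_1)\|\lesssim h^2\alpha^{1/2}\jb{\alpha t}^{-2}+h^4\alpha^{-1/2}.
\end{equation}

\emph{Step 2: cubic terms.} By \eqref{Q} and Lemma \ref{calc}(c), the sum $Q(V_1,V_2)+Q(V_2,V_1)$ equals $(\Re H,0,\Im H)$ up to $O(h^2\alpha^{-1/2})$ in $L^2$, where
\[
H=\{\Re\Psi,Z_2\}+\{\psi_2,Z\}\in\cM_3,\qquad\psi_2=\int_0^y\Re Z_2 .
\]
The harmonics of $H$ are $3$, $1$ and $-1$. The resonant one is $H^{(1)}$, and the Jacobi identity gives
\[
H^{(1)}=\frac1{4i\s}\big(\{\bar\Psi,\{\Psi,Z\}\}-\{\Psi,\{\bar\Psi,Z\}\}\big)+\{\psi_2^{(0)},Z\}
=\Big\{\frac{\{\bar\Psi,\Psi\}}{4i\s}+\psi_2^{(0)},\,Z\Big\}.
\]
On the other hand,
\[
\de_y\psi_2^{(0)}=-\frac1{4i\s}\big(\{\bar\Psi,Z\}+\{\bar Z,\Psi\}\big)=-\frac1{4i\s}\de_y\{\bar\Psi,\Psi\},
\]
and both $\psi_2^{(0)}$ and $\{\bar\Psi,\Psi\}$ vanish at $y=0$. Hence $H^{(1)}=0$. This is the cancellation of \cite{DY}.

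The harmonic $-1$ can be corrected by the buoyancy alone. Set
\[
b_3=\s^{-1}\Re\big(H^{(-1)}-\de_yH^{(-1)}|_{y=0}\;ye^{-y/h}\big),\qquad p_3=-\co\int_y^\infty b_3 .
\]
Since $H\in\cM_3$, the second term of $b_3$ lies in $h\cM$. The field $(0,0,b_3)$ is admissible. As $\de_t=i\s+O(\alpha)$ on $H^{(-1)}$, we get
\[
\cL(0,0,b_3)\in-(\Re H^{(-1)},0,\Im H^{(-1)})+d\cB^3 .
\]
Therefore $V_3=(0,0,b_3)-\mathcal S(\Re H^{(3)},0,\Im H^{(3)})$ has odd harmonics and satisfies
\[
\|\cL V_3+Q(V_1,V_2)+Q(V_2,V_1)\|\lesssim h^2\alpha^{-1/2}.
\]

\emph{Step 3: higher orders.} The layer part $F_4$ of $Q(V_1,V_3)+Q(V_2,V_2)+Q(V_3,V_1)$ has only even harmonics. With $V_4=-\mathcal SF_4$, the coefficient of $\tau^4$ in $\mathcal R$ is also $O(h^2\alpha^{-1/2})$. By \eqref{Q}, the terms of order five and higher are $O(\tau^5h^{1/2})$, and $\tau^5h^{1/2}\lesssim\tau^3h^2\alpha^{-1/2}=N\tau^2h$. Together with \eqref{o2} and $\tau h\alpha\le\tau^2h+h^3$, this gives \eqref{res}.
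\end{proof}

\section{Long-time validity}\label{stab}

We prove Theorem \ref{main}(ii) and (iii). Let $\rho_0=\min(1,a^{-1/3})$. Case A is $\tau\le c_0\alpha$, and then $\rho_0=1$. In case B, $T_*=c_0\rho_0/\tau$. Write $U^\app=U^\flat+hU^\sharp$. By \eqref{n}, \eqref{decay} and the definition of $T_*$,
\begin{equation}\label{beta}
\mathsf n(U^\app)\lesssim\beta(t):=\tau\jb{\alpha t}^{-2}+\tau^2,\qquad\int_0^{T_*}\beta\,dt\le2c_0\rho_0 .
\end{equation}
Since $\tau t\le\min(t,\alpha^{-1})$ on $[0,T_*]$, \eqref{res} gives $\int_0^t\|\mathcal R\|\lesssim N\cE(t)$ on that interval.

The difference $V=U-U^\app=(u,w,b)$ satisfies, in the weak sense,
\[
\cL V+Q(U^\app,V)+Q(V,U^\app)+Q(V,V)=-\mathcal R .
\]

\subsection{The weighted energy}
Let $\varkappa(k)=\min(\jb k,h^{-4})$ and
\[
\mathsf A(t,k)=(1+\rho_0\varkappa(k))\,e^{\rho(t)\varkappa(k)},\qquad
\rho(t)=\rho_0\Big(1-\frac t{2T_*}\Big)-C_1\int_0^t\beta .
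\]
The constant $C_1$ is fixed below, and we then take $c_0\le1/(4C_1)$, so that $0\le\rho\le\rho_0$ on $[0,T_*]$. The multiplier $\mathsf A$ is bounded, even in $k$ and independent of $y$, so it preserves $\mathbb V$. We may thus test the equation with $\mathsf A^2V$. Put $\tilde V=\mathsf AV$ and
\[
E=\|\tilde V\|,\qquad E_\varkappa=\|\varkappa^{1/2}\tilde V\|,\qquad E_1=\|\jb{D_x}^{1/2}\tilde V\|,\qquad D=\|\nabla\tilde V\| .
\]
Then $E\le E_1$ and $E_1^2\le E_\varkappa^2+4h^4D^2$. The spectrum of $\mathcal R$ in $x$ is bounded, so with $\nu_*=\min(\nu_0,\kappa_0)$,
\begin{equation}\label{en}
\frac12\frac d{dt}E^2+|\dot\rho|E_\varkappa^2+\nu_*h^3D^2\le|J_1|+|J_2|+|J_3|+CE\|\mathcal R\|.
\end{equation}
Here $J_1,J_2,J_3$ are the scalar products of $\tilde V$ with $\mathsf AQ(U^\app,V)$, $\mathsf AQ(V,U^\app)$ and $\mathsf AQ(V,V)$.

\begin{lemma}\label{tri}
With constants independent of $C_1$ and $c_0$,
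\[
|J_1|+|J_2|\lesssim\beta E_1^2+\rho_0h\beta ED,\qquad
|J_3|\lesssim\rho_0^{-1/2}EE_1D+\rho_0^{-1}h^4ED^2 .
\]
\end{lemma}

\begin{proof}
The field $U^\app$ only couples frequencies with $|k-k'|\le C$. For these, $\jb k\approx\jb{k'}$ and $|\mathsf A(k)/\mathsf A(k')-1|\lesssim\rho_0$. Since $Q(U^\app,\tilde V)$ is orthogonal to $\tilde V$, the term $J_1$ is a commutator. Young's inequality in $k$ at fixed $y$, followed by the Cauchy--Schwarz inequality in $y$, gives
\[
|J_1|\lesssim\rho_0|u^\app|_*E_1^2+\rho_0|w^\app|_*DE\lesssim\beta E_1^2+\rho_0h\beta ED .
\]
In $J_2$, the terms $u\de_xU^\app$ and $hw\de_yU^\sharp$ contribute $O(\beta E^2)$. We write the remaining term as $(w/y)\,y\de_yU^\flat$. Since $w=-\int_0^y\de_xu$, Hardy's inequality gives $\|\mathcal F\tilde w/y\|_{L^2_y}\le2|k|\,\|\mathcal F\tilde u\|_{L^2_y}$ for each $k$. So this term contributes at most
\[
C\,|y\de_yU^\flat|_*\,\|\jb{D_x}^{-1/2}\tilde w/y\|\,E_1\lesssim\beta E_1^2 .
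\]

For $J_3$, let $v(k)$ and $e(k)$ be the $L^2_y$ norms of $\mathcal F\tilde V$ and $\mathcal F\nabla\tilde V$, and let $f=|k|^{1/2}v$. We have $|k|v\le e$, and by Agmon's inequality and incompressibility,
\[
\|\mathcal F\tilde w\|_{L^\infty_y}\lesssim f,\qquad\|\mathcal F\tilde u\|_{L^\infty_y}\lesssim\sqrt{ve}.
\]
Moreover $\|f\|_{L^2}\lesssim\min(E_1,\sqrt{ED})$ and $\|\sqrt{ve}\|_{L^2}+\|v\|_{L^1}\lesssim\sqrt{ED}$. As $\varkappa$ is subadditive,
\[
\mathsf A(k_1+k_2)\le\mathsf A(k_1)\mathsf A(k_2)\big(\varpi(k_1)+\varpi(k_2)+2\rho_0^{-1}h^4\big),\qquad\varpi(k)=(1+\rho_0|k|)^{-1}.
\]
Therefore
\[
|J_3|\lesssim\iint\big(\varpi(k_1)+\varpi(k_2)+\rho_0^{-1}h^4\big)\Big(f(k_1)e(k_2)+\sqrt{ve}\,(k_1)\,|k_2|v(k_2)\Big)v(k_1+k_2)\,dk_1dk_2 .
\]
The part with $\rho_0^{-1}h^4$ is $O(\rho_0^{-1}h^4ED^2)$, by putting the last factor in $L^1$. In the other parts, $\|\varpi\|_{L^2}\lesssim\rho_0^{-1/2}$ lets us put all three factors in $L^2$. The first product then gives $\rho_0^{-1/2}E_1DE$. For the second we use $|k_2|\le|k_2|^{1/2}(|k_1|^{1/2}+|k_1+k_2|^{1/2})$ and $|k|^{1/2}\sqrt{ve}\le e$. It gives
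\[
\rho_0^{-1/2}\big(D\|f\|_{L^2}E+\sqrt{ED}\,\|f\|_{L^2}^2\big)\lesssim\rho_0^{-1/2}EE_1D.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii) and (iii)}
Let $E_*=c_1\rho_0h^{3/2}T_*^{-1/2}$, with $c_1$ small. As long as $E\le E_*$, Lemma \ref{tri} gives
\[
\sum_i|J_i|\le\frac{\nu_*}2h^3D^2+C\Big(\beta+c_1^2\frac{\rho_0}{T_*}\Big)E_1^2+C\frac{\rho_0^2\beta^2}hE^2 .
\]
We have $|\dot\rho|=C_1\beta+\rho_0/(2T_*)$ and $E_1^2\le E_\varkappa^2+4h^4D^2$. For $C_1$ large and $c_1$ small, the first two terms are thus absorbed by the left side of \eqref{en}. By \eqref{beta},
\[
\int_0^{T_*}\frac{\rho_0^2\beta^2}h\,dt\lesssim\rho_0^3a\le1 .
\]
Since $E(0)\lesssim N\eta$, Gr\"onwall's lemma yields
\begin{equation}\label{boot}
\|V(t)\|\le E(t)\lesssim N(\eta+\cE(t)).
\end{equation}
By continuity, \eqref{boot} holds on all of $[0,T_*]$ once we check that $N(\eta+\cE(T_*))=o(E_*)$. We have $N/E_*\approx\tau\rho_0^{-1}(T_*/(h\alpha))^{1/2}$.

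In case A, $N/E_*\lesssim h^{-1/2}\eps^{-\varsigma/2}$ and $\cE(T_*)\le h^3/\alpha+\alpha h\eps^{-\varsigma}$. By \eqref{rel},
\[
\frac{N(\eta+\cE(T_*))}{E_*}\lesssim\eps^{\frac15-\frac16-\frac\varsigma2}+\eps^{-3\varsigma/2}\Big(\frac{h^{5/2}}\alpha+\alpha\Big)\longrightarrow0 .
\]
In case B, $N/E_*\lesssim(a/(\rho_0\alpha))^{1/2}\le\eps^{-1/6}(1+a)^{2/3}$ and $\cE(T_*)\le\rho_0(h^3/\tau+\tau h)$. Using $c_0\alpha<\tau\le Kh^{1/2}$, we get
\[
\frac{N(\eta+\cE(T_*))}{E_*}\lesssim\eps^{\frac1{30}}+\frac{h^{5/2}}{(\alpha\tau)^{1/2}}+\Big(\frac{\tau^3h}\alpha\Big)^{1/2}
\lesssim\eps^{\frac1{30}}+\frac{h^{5/2}}\alpha+\Big(\frac{h^{5/2}}\alpha\Big)^{1/2}\longrightarrow0 .
\]
This proves (ii).

In case A we have $\cE(T_*)\le\eps^{2/3}\sigma^{-2}+\tau$. Together with $\|W^1\|\lesssim\tau$, this gives (iii) for $t\le T_*$. For $t\ge T_*$, part (i) with $n$ large gives $\|W^0(t)\|\lesssim\eps$. Since the energy does not increase,
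\[
\|W(t)-W^0(t)\|\le\|W(T_*)\|+C\eps\le\|W(T_*)-W^0(T_*)\|+C\eps .
\]
This completes the proof of Theorem \ref{main}.\qed

\begin{remark}\label{sharp}
If the lower cut-off of \cite{BP} on the modulus of the wavenumber is sharp, $g$ fails to be smooth in $\zeta$ on a set of $k\approx\sigma$ of measure $O(\sigma\alpha)$. Smoothness in $\zeta$ was used only for \eqref{decay}. Direct estimates, with Plancherel's theorem in $y$ for the incident beam, show that this set contributes $O(\alpha^{1/2})$ to the left side of \eqref{decay}. So $\jb{\alpha t}^{-n}$ is replaced throughout by $\jb{\alpha t}^{-n}+\eps^{1/6}$. As $\varsigma<\frac16$, part (ii) is unchanged, and (iii) holds with an additional term $\eps^{1/6}$.
\end{remark}

\section{Subharmonic instability of the layer}\label{secinst}

We prove Theorem \ref{inst}. A wave packet of wavenumber $\Lambda$ is damped at the rate $h^3\Lambda^2$ and leaves the layer at the rate $(h\Lambda)^{-1}$. We choose $\Lambda=h^{-4/3}$, for which both rates equal $h^{1/3}\ll a$. All times below satisfy $0\le t\le c\,a^{-1}\log(1/h)$, with $c$ small. Recall that $\log(1/h)\approx\log(1/\eps)$.

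\subsection{Freezing the layer}
By \eqref{Z} and the second equation in \eqref{amp},
\[
\de_x\int_0^\infty Z(0,x,y)\,dy=-h\sin2\gamma\iint g\,e^{ikx}\,d\zeta\,dk+O(h^2).
\]
By \eqref{nondeg} and Bernstein's inequality, there is $x_*$ with $|\int_0^\infty Z(0,x_*,y)\,dy|\gtrsim h$. Since $Z\in\cM$, it follows that $|Z(0,x_*,y)|\gtrsim1$ at some $y\approx h$. The decay of $Z$ then gives $|\de_yZ(0,x_*,y)|\gtrsim1/h$ at some $y\approx h$. As $\de_yZ$ also decays, for any sufficiently small fixed $c_2>0$ there is $y_*\approx h$ such that
\[
S:=\tau\,\de_yZ(0,x_*,y_*)\qquad\text{satisfies}\qquad|S|=c_2a .
\]
Define $U_*=(u_*,0,b_*)$ by $u_*+ib_*=\tau e^{-i\s t}Z(0,x_*,y)$, and write $S_u+iS_b=Se^{-i\s t}$. Consider the box
\[
\Gamma=\{|x-x_*|\le h^{1/2},\ |y-y_*|\le r\},\qquad r=h^{1+\vartheta/2}.
\]
On $\Gamma$ the inner layers are exponentially small. Also $\tau\lesssim h$ and $\alpha t\le h^{1/2}$. Hence \eqref{struct} gives, on $\Gamma$,
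\begin{equation}\label{freeze}
|U^\app-U_*|\lesssim\tau h^{1/2},\qquad|\nabla(U^\app-U_*)|\lesssim ah^{1/2},\qquad
\de_yU_*=(S_u,0,S_b)+O(ar/h).
\end{equation}

\subsection{Parametric resonance}
Let $\sin\theta_0=\s/2$ with $0<\theta_0<\gamma$, and $(k_0,m_0)=(\sin(\gamma+\theta_0),\cos(\gamma+\theta_0))$. Then $k_0>0$, $m_0<1$ and $\co k_0-\s m_0=\s/2$. The phase
\[
\varphi=k_0\big(x+b_*(t,y)/\s\big)+m_0y
\]
satisfies $(\de_t+u_*\de_x)\varphi=0$. At $y=y_*$ its gradient is $\xi(t)=(k_0,m(t))$, with $m=m_0+k_0S_b/\s$ and $\dot m=-k_0S_u$. Let $\xi^\perp=(m,-k_0)$. The equations for a velocity amplitude $\phi\xi^\perp$, a buoyancy amplitude $B$ and a pressure amplitude $\pi$ are
\begin{equation}\label{ode}
\frac d{dt}(\phi\xi^\perp)-k_0\phi\,(S_u,0)-B\,(\s,\co)+\pi\xi=0,\qquad
\dot B+\phi\,(\s,\co)\cdot\xi^\perp-k_0\phi S_b=0 .
\end{equation}
The component of the first equation along $\xi$ defines $\pi$. With $\Omega=|\xi|^2\phi$, the other equations read
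\[
\dot\Omega=\Big(-\frac\s2+k_0S_b\Big)B,\qquad
\dot B=\frac{\s\,\Omega}{2|\xi|^2}=\Big(\frac\s2-k_0m_0S_b+O(|S|^2)\Big)\Omega .
\]
Setting $\Omega+iB=e^{i\s t/2}Y$, we obtain the $2\pi/\s$-periodic system
\[
\dot Y=\frac{ik_0S_b}2\Big(-(1+m_0)Y+(1-m_0)e^{-i\s t}\,\bar Y\Big)+O(|S|^2|Y|).
\]
The time average of its first-order part is the real-linear map $Y\mapsto-\frac14k_0(1-m_0)\bar S\,\bar Y$. This map is symmetric, with eigenvalues $\pm\frac14k_0(1-m_0)|S|$. For $c_2$ small, the monodromy matrix therefore has the real eigenvalue $1+\frac{\pi k_0(1-m_0)}{2\s}|S|+O(|S|^2)$, where here $\pi$ is the usual constant. We fix such a $c_2$. Then \eqref{ode} has a real solution with
\[
|\phi|+|B|\approx e^{\lambda t},\qquad\lambda\approx a,
\]
and its time derivative and pressure amplitude are $O(e^{\lambda t})$.

\subsection{Proof of Theorem \ref{inst}}
Let $\chi$ be a fixed nonzero bump function rescaled to $\Gamma$, and let $\chi_0=h^3|\Gamma|^{-1/2}\chi$. Define $P=(\de_y\psi,-\de_x\psi,b_P)$ and its pressure by
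\[
\psi=\Lambda^{-1}\phi\,\chi_0\sin\Lambda\varphi,\qquad b_P=B\chi_0\cos\Lambda\varphi,\qquad p_P=\Lambda^{-1}\pi(t)\chi_0\sin\Lambda\varphi .
\]
Then $\|P(t)\|\approx h^3e^{\lambda t}$. We take $c$ so small that $e^{\lambda t}\le h^{-1/3}$, and estimate
\[
\cL P+Q(U^\app,P)+Q(P,U^\app)+Q(P,P).
\]
The phase is transported by $u_*$, and the leading terms cancel by \eqref{ode}. The other terms are supported in $\Gamma$. Up to the factor $h^3|\Gamma|^{-1/2}e^{\lambda t}$, they are bounded as follows.
\begin{center}
\begin{tabular}{|l|l|}
\hline
origin of the error & size\\ \hline
variation of $\nabla\varphi$, $\de_t\nabla\varphi$, $\de_yU_*$ across $\Gamma$ & $ar/h=ah^{\vartheta/2}$\\
derivatives of $\chi$ in the velocity and in $\nabla p_P$ & $(\Lambda r)^{-1}=h^{1/3-\vartheta/2}$\\
transport of $\chi$ by $u_*$ & $\tau h^{-1/2}=ah^{1/2}$\\
viscosity and diffusivity & $h^3\Lambda^2=h^{1/3}$\\
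$U^\app-U_*$, by \eqref{freeze} & $\tau h^{1/2}\Lambda+ah^{1/2}\lesssim ah^{1/6}$\\
$Q(P,P)$ & $\|\nabla P\|_{L^\infty}\lesssim h^3|\Gamma|^{-1/2}\Lambda e^{\lambda t}\lesssim h^{1/2}$\\ \hline
\end{tabular}
\end{center}
Since $a\ge h^{1/3-\vartheta}$ and $\vartheta\le\frac13$, each entry is $O(ah^{\vartheta/2})$. Moreover, \eqref{res} and \eqref{rel} give $\|\mathcal R\|\lesssim Nh^3$ and $N=ah^2\alpha^{-1/2}\le ah^{3/4}$. Thus both $U^\app$ and $U^\app+P$ solve the system up to remainders of $L^2$ norm $O(ah^{3+\vartheta/2}e^{\lambda t})$. Both satisfy \eqref{bc}. Both have Lipschitz norm $O(a)$, by \eqref{struct} and $\tau^2h^{-3/2}\lesssim a$.

Let $U$ and $\widetilde U$ be the Leray solutions with data $U^\app(0)$ and $U^\app(0)+P(0)$. The ordinary $L^2$ energy estimate gives, for $c$ small enough in terms of $\vartheta$,
\[
\|U-U^\app\|+\|\widetilde U-U^\app-P\|\lesssim h^{3+\vartheta/2}e^{Cat}\le h^{3+\vartheta/4}.
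\]
Hence $\|\widetilde U(t)-U(t)\|\approx h^3e^{\lambda t}$, which is the claimed growth. In the original variables the initial perturbation has size
\[
h^3/N=h\alpha^{1/2}/a\le h^{2/3}\eps^{1/6}=o(\eps^{1/4}).
\]
Finally, on the time interval considered, $t\le T_*$ and $\cE(t)\lesssim h^3a^{-1}\log(1/h)=o(h^3/N)$. So $\widetilde W$ violates \eqref{est} if $\eta$ is replaced by the $L^2$ norm.\qed

\appendix
\section{Proof of Lemma \ref{calc}}\label{app}

The supports in $(\zeta,k)$ are bounded, so Young's inequality gives $[ff']\lesssim[f][f']$, and $\de_t,\de_x$ act boundedly. Part (a) then follows from the Leibniz rule and
\[
\int_y^\infty\jb{y'/h}^{-2}e^{-cy'/d}\,dy'\lesssim\min\big(h,\ d\jb{y/h}^{-2}e^{-cy/d}\big).
\]
For (b) and (c), write $q(u,f)=u\de_xf-\Phi\de_yf$ with $\Phi=\int_0^y\de_xu$. Let $Y=y/h^{3/2}$ and note that $\cM_0=\cM$.

If $u\in\cM$, then $[\de_y^n\Phi]\lesssim h^{1-n}$ for all $n\ge0$, so $q(\cM,\cM)\subset\cM$. Since $\Phi$ vanishes at $y=0$, the trace of $\de_y^nq(u,f)$ is a sum of products of traces of $u$ and $f$ carrying $n$ derivatives in $y$ in total. This proves $q(\cM_r,\cM_{r'})\subset\cM_{r+r'}$.

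If $u\in\cM_r$ with $r\in\{0,1\}$, then
\[
[\de_y^nu]\lesssim h^{(r-3n)/2}\jb Y,\qquad[\de_y^n\Phi]\lesssim h^{(r+3-3n)/2}\jb Y^2 .
\]
The exponential weight of $\cI$ absorbs powers of $\jb Y$. So $\cM_r\cdot\cI$ and $q(\cM_r,\cI)$ are contained in $h^{r/2}\cI$.

If $u\in\cI$, then $\Phi\in h^{3/2}(\cO+\cI)$. Thus $\Phi\de_yf$ lies in $\cI$ for $f\in\cI$, and in $h^{1/2}\cB$ for $f\in\cM$. With the previous case, this gives $q(\cI,\cB)\subset\cB$ and $q(\cI,\cM_1)\subset h^{1/2}\cB$.

If $u\in\cO$, then $[\Phi]\lesssim y$ and $[\de_y^n\Phi]\lesssim1$ for $n\ge1$. For $f\in\cI$ this gives $q(u,f)\in\cI$. For $f\in\cM$, the function $h\,q(u,f)$ satisfies the bounds of $\cM$ with an extra factor $h+y$, and $(h+y)e^{-cy/d}\lesssim d\,e^{-cy/(2d)}$. This proves $h\,q(\cO,\cB)\subset d\cB$.\qed

\end{document}
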